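\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\st}[1]{{}^{*}#1}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Generic solutions of modular equations]{Generic solutions of modular equations without Zilber--Pink}
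\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming only the Modular Schanuel conjecture, we prove Strong Modular Existential Closedness for all free and broad varieties outside an explicit class of products. The general result previously known also assumes the modular Zilber--Pink conjecture. One step uses modular Mordell--Lang to show that these varieties meet finite-rank subsets of the graph of $j$ in non-dense sets. Another shows, unconditionally, that their intersections with the whole graph are dense in the real Zariski topology.
\end{abstract}

\maketitle

\section{Introduction}

Given a system of equations built from the field operations and the modular function $j$, we can ask whether it has complex solutions, and then how transcendental those solutions can be. For example, is there a solution of
\begin{equation}\label{eq:example}
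j(z)+j(z^2)+j(z^3)=1
\end{equation}
for which $z$, $j(z)$ and $j(z^2)$ are algebraically independent? Questions of the second kind are beyond current transcendence theory, so the aim is to reduce them to the modular analogue of Schanuel's conjecture.

Let $\HH:=\C\setminus\R$, and extend $j$ to $\HH$ by $j(\ov z)=\ov{j(z)}$. A bar always denotes complex conjugation. The group $G:=\PGL_2(\Q)$ acts on $\HH$, and $j$ is invariant under $\PGL_2(\Z)$. Two points $z,z'$ lie in the same $G$-orbit if and only if $\Phi_N(j(z),j(z'))=0$ for some modular polynomial $\Phi_N$. Let $\Sigma$ be the set of quadratic points of $\HH$. The \emph{Modular Schanuel conjecture} (MSC) states that
\[
\td(z_1,\ldots,z_n,j(z_1),\ldots,j(z_n)/\Q)\geq n
\]
whenever $z_1,\ldots,z_n\in\HH\setminus\Sigma$ lie in distinct $G$-orbits.

A system of equations is encoded by an irreducible variety $V\subseteq\C^n\times\C^n$ with coordinates $(x,y)$. A \emph{solution} is a point of $V$ of the form $(z,j(z))$ with $z\in\HH^n$. For $J\subseteq\{1,\ldots,n\}$, let $V_J$ be the Zariski closure of the projection of $V$ to the coordinates $(x_J,y_J)$. We call $V$ \emph{broad} if $\dim V_J\geq|J|$ for all $J$. We call it \emph{free} if no coordinate is constant on it, and no relation $x_i=gx_l$ or $\Phi_N(y_i,y_l)=0$, with $i\neq l$ and $g\in G$, holds on it.

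Aslanyan \cite{As26} recently proved that every free and broad variety has a Zariski dense set of solutions. \emph{Strong Modular Existential Closedness} is the conjecture that if such a variety is defined over a finitely generated field $K$, then it has a solution which is \emph{generic} over $K$, that is, of transcendence degree $\dim V$ over $K$.

Eterovi\'c and Herrero \cite{EH} deduced this from a modular Schanuel conjecture when $n=1$, following work of Marker and Mantova for the exponential function (see \cite{Ma}). For general $n$ it follows from \cite{As26} and a theorem of Eterovi\'c \cite[Theorem~1.1]{Et}, assuming both a version of MSC with derivatives and the modular Zilber--Pink conjecture. Zilber--Pink plays the same part for the exponential function in \cite{KZ}. Eterovi\'c also dispenses with Zilber--Pink for certain classes of varieties, with applications to iterates of $j$, and with both conjectures when the field of definition is sufficiently generic.

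We remove Zilber--Pink, and the derivatives, for all varieties except those with a particular product structure. Call a non-empty set $J$ \emph{tight} if $\dim V_J=|J|$, and call $V_J$ a \emph{core} of $V$ if $J$ is a minimal tight set. For a set of indices $C$, a \emph{real M\"obius curve} in $\C^C$ is the closure of the image of a map $t\mapsto(g_it)_{i\in C}$ with $g_i\in\PGL_2(\R)$. We say that a core has a \emph{M\"obius factor} if it is a product $S\times V''$, where
\begin{itemize}
\item $S$ is a variety in the coordinates $x_C$ for some $C$, and $V''$ is a variety in all the other coordinates, including $y_C$;
\item $2\leq\dim S<|C|$;
\item the real M\"obius curves contained in $S$ cover a non-empty Euclidean open subset of $S$.
\end{itemize}
The basic example is the product of the plane $x_1+x_2+x_3=0$ with a curve in the coordinates $y_1,y_2,y_3$. Our main theorem is as follows.

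\begin{theorem}\label{thm:main}
Assume MSC. Let $V$ be a free and broad variety defined over a finitely generated field $K\subseteq\C$. If no core of $V$ has a M\"obius factor, then $V$ has a solution which is generic over $K$.
\end{theorem}

\begin{corollary}\label{cor:main}
Assume MSC. Strong Modular Existential Closedness holds for a free and broad variety $V\subseteq\C^n\times\C^n$ in each of the following cases:
\begin{enumerate}
\item the projection of $V$ to the $x$-coordinates is dominant;
\item the projection of $V$ to the $y$-coordinates has codimension at most $1$;
\item $n\leq2$.
\end{enumerate}
\end{corollary}

Case (1) covers the free varieties for which solutions were first found in \cite{EH}. Case (2) covers every free and broad variety arising from a single equation in one unknown, however deeply $j$ is nested in it. In particular, MSC answers the question about \eqref{eq:example} positively.

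We do not settle the case of a M\"obius factor, so we fall short of deducing the whole conjecture from MSC. The obstacle there is itself a problem of Zilber--Pink type, as we explain at the end of the paper.

Call a subset of an irreducible variety $V$ \emph{thin} if it is contained in a semialgebraic set of real dimension less than $2\dim V$. Equivalently, it lies in the zero set of a polynomial in the coordinates and their conjugates which does not vanish identically on $V$. Theorem~\ref{thm:main} comes from comparing two statements. The first is unconditional, and strengthens the Zariski density proved in \cite{As26}.

\begin{theorem}\label{thm:dense}
Let $V\subseteq\C^n\times\C^n$ be free, broad and of dimension $n$. Then its set of solutions is not thin.
\end{theorem}

\begin{theorem}\label{thm:thin}
Assume MSC. Let $V$ and $K$ be as in Theorem~\ref{thm:main}, with $\dim V=n$. Then the set of solutions which are not generic over $K$ is thin.
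\end{theorem}

\subsection{Outline of the paper}
Our strategy comes from the work of Aslanyan and Kirby \cite{AK} on algebraic closure in Zilber's exponential field. They use the hull, a minimiser of the predimension, to confine the relevant points to a finite-rank part of the graph of exponentiation. They then apply Mordell--Lang, and finish by comparing a point with its images under automorphisms. We construct a modular hull in Section~\ref{sec:prelim}. In Section~\ref{sec:ML} we combine modular Mordell--Lang with Galois automorphisms to deal with the solutions lying in it.

Section~\ref{sec:dense} proves Theorem~\ref{thm:dense}. It follows the limiting method of \cite{As26} and relies on the approximation theorem proved there. The addition is an induction which keeps track of a real polynomial.

In Section~\ref{sec:thin} we deal with the solutions outside the hull. We first reduce to the case where the values of $j$ are algebraic over the base. Reductions of this kind for the exponential function appear in \cite[\S11]{BK} and \cite{Ba}. We then use one more automorphism, complex conjugation. The $G$-relations satisfied by a non-generic solution are real, and this forces a core to split. Section~\ref{sec:discussion} discusses the remaining varieties.

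\section{The $j$-function}\label{sec:prelim}

For a tuple $u$ and an algebraically closed field $L$, we write $\Loc(u/L)$ for the smallest variety over $L$ containing $u$. If $p=(x,y)$, then $p_J$ means $(x_J,y_J)$. A \emph{modular relation of level $N$} is a relation $\Phi_N(y_i,y_l)=0$ with $i\neq l$.

\subsection{Functional transcendence and approximation}

\begin{fact}[Ax--Schanuel, \cite{PT}]\label{fact:AS}
Let $U\subseteq\C^e$ be open and connected, with coordinates $u$. Let $f_1,\ldots,f_m:U\to\HH$ be non-constant holomorphic functions in distinct $G$-orbits. Then $\td(u,f,j(f)/\C)\geq m+e$.
\end{fact}

The usual statement is $\td(f,j(f)/\C)\geq m+\rho$, where $\rho$ is the rank of $df$. Our form follows because $e-\rho$ of the coordinates have differentials independent modulo the $df_i$, and so are algebraically independent over $\C(f,j(f))$.

Partition $\{1,\ldots,m\}$ into $d$ classes, let $c(i)$ be the class of $i$, and choose $g_i\in G$. The Zariski closure of the set of points $(j(g_it_{c(i)}))_i$, for $t\in\HH^d$, is a \emph{special} subvariety of $\C^m$. It has dimension $d$ and is defined over $\Q^{\alg}$. We need the following consequence of Ax--Schanuel.

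\begin{fact}[Uniform weak Zilber--Pink, \cite{PT,As22}]\label{fact:WZP}
Given a parametric family of subvarieties of $\C^m$, there is $N$ with the following property. Let $W$ be an irreducible member of the family, $T$ a special subvariety, and $Y\subseteq W\cap T$ an irreducible variety with no constant coordinate. If $\dim Y>\dim W+\dim T-m$, then a modular relation of level at most $N$ holds on $Y$.
\end{fact}

We also use the one-variable case of the modular approximation theorem.

\begin{fact}[{\cite[\S1.5]{As26}}]\label{fact:approx}
Let $F_1,\ldots,F_e$ be non-constant holomorphic functions of $t$ near $r\in\R$ which are real on the real axis. Suppose that $t,F_1,\ldots,F_e$ lie in distinct $G$-orbits. For any $h_1,\ldots,h_e\in\PGL_2(\R)$ there are sequences $\zeta_s,\gamma_{i,s}\in\PGL_2(\Z)$ such that
\[
\zeta_sw\to r\quad\text{and}\quad\gamma_{i,s}F_i(\zeta_sw)\to h_iw\quad(1\leq i\leq e)
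\]
locally uniformly for $w\in\HH$.
\end{fact}

The case $e=0$ follows by forgetting an auxiliary function.

\subsection{Predimension and the hull}

A set $\Lambda\subseteq\HH$ has \emph{finite rank} if it is the union of $\Sigma$ and finitely many $G$-orbits. For a tuple $z$, let $\dim_G(z/\Lambda)$ be the number of orbits which meet $z$ and are not contained in $\Lambda$.

\begin{lemma}\label{lem:hull}
Assume MSC, and let $K\subseteq\C$ be a finitely generated field. There are a set $\Lambda$ of finite rank and a countable algebraically closed field $k\supseteq K\cup\Lambda\cup j(\Lambda)$, with $\ov k=k$, such that for every tuple $z$ from $\HH$
\begin{equation}\label{eq:strong}
\td(z,j(z)/k)\geq\dim_G(z/\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
Enlarge $K$ so that $\ov K=K$. For a finite set $A$ of non-quadratic orbits, put
\[
\delta(A):=\td(A,j(A)/K)-|A|,
\]
where we adjoin all the points of the orbits. The function $\delta$ is submodular and invariant under conjugation. By MSC it is bounded below by $-\td(K/\Q)$, so it attains its minimum at some $B$. Since
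\[
\delta(B\cup\ov B)\leq\delta(B)+\delta(\ov B)-\delta(B\cap\ov B)\leq\delta(B),
\]
we may assume that $B=\ov B$. Let $\Lambda$ be the union of $\Sigma$ and the orbits in $B$, and let $k:=K(B,j(B))^{\alg}$. Then \eqref{eq:strong} is the inequality $\delta(A\cup B)\geq\delta(B)$.
\end{proof}

\subsection{Sets of finite rank}

Let $\Lambda$ have finite rank. Modular Mordell--Lang says that the Zariski closure of any subset of $j(\Lambda)^m$ is a finite union of weakly special subvarieties. A proper weakly special subvariety has a constant coordinate or satisfies a modular relation, so the theorem has the following form.

\begin{fact}[Modular Mordell--Lang, \cite{HP,Pi14}]\label{fact:ML}
For each non-zero $Q\in\C[Y_1,\ldots,Y_m]$ there are a finite set $\Xi\subseteq\C$ and an integer $N$ such that every zero of $Q$ in $j(\Lambda)^m$ has a coordinate in $\Xi$ or satisfies a modular relation of level at most $N$.
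\end{fact}

\begin{fact}\label{fact:degree}
For each finitely generated field $K\subseteq\C$ and each $D$, only finitely many elements of $j(\Lambda)$ have degree at most $D$ over $K$.
\end{fact}

For singular moduli this holds because class numbers tend to infinity. For the other orbits see \cite[\S7.3]{EH} and \cite[\S2.3]{Et}.

\section{Solutions of finite rank are not dense}\label{sec:ML}

The next proposition is unconditional. The use of a determinant to apply Mordell--Lang to several points at once is borrowed from Scanlon's work on automatic uniformity \cite{Sc}.

\begin{proposition}\label{prop:ML}
Let $V\subseteq\C^n\times\C^n$ be free, and let $\Lambda$ have finite rank. If the solutions $(z,j(z))$ with $z\in\Lambda^n$ are Zariski dense in $V$, then $V=X\times\C^n$ for some variety $X$. In particular, $\dim V>n$.
\end{proposition}

\begin{proof}
Suppose that $V$ is not of this form. Then some polynomial $P=\sum_{\mu\in M}c_\mu(x)y^\mu$ vanishes on $V$ although not all the $c_\mu$ do. Let $m:=|M|$. Distinct monomials are linearly independent, so
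\[
Q(Y_1,\ldots,Y_m):=\det\,(Y_l^\mu)_{l\leq m,\ \mu\in M}
\]
is a non-zero polynomial in $m$ tuples of $n$ variables. Take $\Xi$ and $N$ for $Q$ from Fact~\ref{fact:ML}, and put $\rho:=|\Xi|+nm\sum_{N'\leq N}\deg\Phi_{N'}$.

Let $K$ be generated by the coefficients of $P$, a representative $b$ of each non-quadratic orbit in $\Lambda$, and the numbers $j(b)$. Each element of $\Lambda$ has degree at most $2$ over $K$, and $j(\Lambda)$ is a Galois stable subset of $K^{\alg}$. By density, freeness and Fact~\ref{fact:degree}, there is a solution $(z,y)$ with $z\in\Lambda^n$ such that
\begin{itemize}
\item $c_\mu(z)\neq0$ for some $\mu$;
\item $y$ satisfies no modular relation of level at most $N$;
\item each $y_i$ has degree greater than $2^nn\rho$ over $K$, and hence greater than $n\rho$ over $K(z)$.
\end{itemize}

We choose $\sigma_1,\ldots,\sigma_m$ successively in the Galois group of the normal closure of $K(z,y)$ over $K(z)$. At step $l$, call a number \emph{forbidden} if it lies in $\Xi$, or is related to a coordinate of $\sigma_1y,\ldots,\sigma_{l-1}y$ by some $\Phi_{N'}$ with $N'\leq N$. At most $\rho$ numbers are forbidden. So for each $i$, the proportion of $\sigma$ for which $\sigma y_i$ is forbidden is less than $1/n$. We can therefore choose $\sigma_l$ so that no coordinate of $\sigma_ly$ is forbidden.

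The tuple $(\sigma_1y,\ldots,\sigma_my)$ lies in $j(\Lambda)^{nm}$, has no coordinate in $\Xi$, and satisfies no modular relation of level at most $N$. Hence it is not a zero of $Q$. However, $\sum_\mu c_\mu(z)(\sigma_ly)^\mu=0$ for every $l$, so the determinant vanishes. This contradiction shows that $V=X\times\C^n$. Finally, $\dim X>0$ by freeness.
\end{proof}

\section{The solutions are not thin}\label{sec:dense}

Let $\dim V=n$. A solution is \emph{simple} if it is a smooth point of $V$ at which the $n$ functions $y_i-j(x_i)$ have linearly independent differentials. Theorem~\ref{thm:dense} follows from the next statement.

\begin{proposition}\label{prop:dense}
If $V\subseteq\C^n\times\C^n$ is free, broad and of dimension $n$, then its set of simple solutions is not thin.
\end{proposition}

We will use twice the following standard observation. If holomorphic functions $\psi_a$ on a connected complex manifold are linearly independent, then so are the products $\psi_a\ov{\psi_b}$.

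\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $R=\sum_lg_l\ov{g'_l}$, where the $g_l,g'_l$ are regular functions on $V$, and suppose that $R$ does not vanish identically. We must find a simple solution with $R\neq0$. Let $k$ be a countable algebraically closed field over which $V$ and these functions are defined. We regard the coordinates $p=(x,y)$ as elements of $k(V)$.

\subsection*{Step 1. A fibration of $V$}
Renumber so that $1$ belongs to a minimal tight set $J_0$.

\begin{claim}\label{claim:rado}
If $1\notin J$, then $\td(x_1,p_J/k)\geq|J|+1$.
\end{claim}

For $J=\emptyset$ this is freeness. If it fails for some other $J$, then $J$ is tight and $x_1$ is algebraic over $k(p_J)$. By submodularity and broadness,
\[
\dim V_{J\cap J_0}\leq|J|+|J_0|-\dim V_{J\cup J_0}\leq|J\cap J_0|.
\]
As $J_0$ is minimal and $1\notin J$, this gives $J\cap J_0=\emptyset$. Broadness then shows that $p_J$ and $p_{J_0}$ are independent over $k$. So $x_1\in k$, contrary to freeness, and the claim is proved.

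We now build a set $A\subseteq\{2,\ldots,n\}$, writing $E:=k(x_1,p_A)$. Start with $A=\emptyset$. As long as there is $i\notin A\cup\{1\}$ such that $x_i$ or $y_i$ is algebraic over $E$, add $i$ to $A$. By Claim~\ref{claim:rado} the other one of $x_i,y_i$ is transcendental over $E$ at that stage, and we call it $v_i$. Thus $x_1$ and the $v_i$ form a transcendence basis of $E$ over $k$.

When the process stops, put $A':=\{2,\ldots,n\}\setminus A$. No coordinate of $p_{A'}$ is algebraic over $E$. Moreover, Claim~\ref{claim:rado} and $\dim V=n$ give
\begin{equation}\label{eq:fibre}
\td(p_J/E)\geq|J|\quad\text{for }J\subseteq A',\qquad\td(p/E)=|A'|.
\end{equation}

\subsection*{Step 2. Solving equations in the base}
Following the same stages, we construct a partition $A=A_0\sqcup A_1$ and a $k$-embedding of $E$ into the field of meromorphic functions on a polydisc $U$. The coordinates on $U$ are $u=(t,(c_i)_{i\in A_0})$, and its centre lies on the hypersurface $\{t\in\R\}$. Identifying $E$ with its image, we require that:
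\begin{enumerate}
\item $x_1=t$;
\item for $i\in A_0$, we have $y_i=c_i$ and $x_i=F_i(t)$, where $F_i$ is holomorphic and real on the real axis;
\item for $i\in A_1$, the function $x_i$ takes values in $\HH$, and $y_i=j(x_i)$;
\item $x_1$ and the $v_i$ are algebraically independent over $\C$.
\end{enumerate}
By (4), elements of $E$ which are linearly independent over $k$ remain so over $\C$. In particular, elements outside $k$ become non-constant functions.

To \emph{shrink} $U$ is to replace it by a smaller polydisc, again with centre on $\{t\in\R\}$. A non-zero holomorphic function cannot vanish on an open piece of this hypersurface. So, after shrinking, the embedding extends to any given finite extension of $E$, and any finitely many elements become holomorphic.

We start with $x_1=t$. Suppose that $i$ is the next index added to $A$. First extend the embedding to whichever of $x_i,y_i$ is algebraic over $E$. There are three cases.
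\begin{itemize}
\item Suppose that this is $x_i$, and that it is real on all of $U\cap\{t\in\R\}$. By the open mapping theorem it does not depend on $c$ when $t$ is real, so it is a function $F_i(t)$. Put $i$ in $A_0$, and send $y_i$ to a new coordinate $c_i$.
\item Suppose that it is $x_i$, and that we are not in the first case. Shrink $U$ so that $x_i$ takes values in $\HH$. Put $i$ in $A_1$, and send $y_i$ to $j(x_i)$.
\item Suppose that it is $y_i$. Shrink $U$ so that a holomorphic branch of $j^{-1}(y_i)$ exists. Put $i$ in $A_1$, and send $x_i$ to this branch.
\end{itemize}

We must check (4), which also shows that these assignments extend the embedding. It is clear in the first case. In the other two, the functions $x_l$ for $l\in A_1$, now including $x_i$, are non-constant. They lie in distinct $G$-orbits. Indeed, a relation $x_i=gx_l$ would also give a modular relation between $y_i$ and $y_l$. One of these two relations involves only elements already embedded, so it would hold on $V$, contrary to freeness. By Fact~\ref{fact:AS},
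\[
\td(u,p_{A_1}/\C)\geq1+|A_0|+|A_1|=1+|A|.
\]
All these functions are algebraic over the field generated by the $1+|A|$ functions $x_1$ and $v_l$. This proves (4).

At the end, replace $E$ by its relative algebraic closure in $k(V)$, which is a finite extension, and extend the embedding to it. Let $B$ be a variety over $k$ with function field $E$. After shrinking, we have a rational map $\pi:V\dashrightarrow B$ and a holomorphic map $\beta:U\to B$.

\subsection*{Step 3. Choosing a point in a fibre}
Choose $\varphi_1,\ldots,\varphi_m\in k[V]$ forming an $E$-basis of the $E$-span of the $g_l$ and $g'_l$. Then
\[
R=\sum_{a,b}e_{ab}\,\varphi_a\ov{\varphi_b},
\]
where each $e_{ab}$ is a sum of terms $\alpha\ov{\alpha'}$ with $\alpha,\alpha'\in E$. After shrinking, we can regard the $e_{ab}$ as real analytic functions on $U$. They are not all zero. To see this, expand the $\alpha,\alpha'$ in a basis $(\psi_\mu)$ of their $k$-span. The products $\psi_\mu\ov{\psi_{\mu'}}$ are linearly independent on $U$. So if all the $e_{ab}$ vanished on $U$, all the coefficients in the expansion would vanish, and $R$ would be zero on $V$.

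Write $e_{ab}=(\im t)^\nu e'_{ab}$, where the $e'_{ab}$ are real analytic and do not all vanish identically on $\{t\in\R\}$. Since $E$ is countable, the Baire category theorem gives a point $u_0=(r,c^0)\in U$, with $r\in\R$, at which some $e'_{ab}$ is non-zero and no non-zero element of $E$ has a zero or a pole. Then $\beta(u_0)$ is generic in $B$ over $k$.

Let $V_0$ be the closure of the fibre of $\pi$ over $\beta(u_0)$. Since $k(V)/E$ is regular, $V_0$ is irreducible and the $\varphi_a$ are linearly independent on it. Hence
\[
R_0:=\sum_{a,b}e'_{ab}(u_0)\,\varphi_a\ov{\varphi_b}
\]
does not vanish identically on $V_0$.

Let $V'$ be the closure of the projection of $V_0$ to the coordinates $p_{A'}$. By \eqref{eq:fibre}, $V'$ is broad of dimension $|A'|<n$, and $V_0\to V'$ is generically finite. The variety $V'$ has no constant coordinate by Step~1. It is therefore free, because $V_0$ contains points which are generic in $V$ over $k$.

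By the induction hypothesis, there is a point $q_0\in V_0$ lying over a simple solution of $V'$ such that
\begin{itemize}
\item $R_0(q_0)\neq0$ and $y_1(q_0)\notin\{0,1728\}$;
\item $V$ and $\pi$ are smooth at $q_0$, and $V_0\to V'$ is \'etale there.
\end{itemize}
Indeed, the points of $V'$ with no preimage satisfying these conditions form a thin set.

\subsection*{Step 4. Solving the remaining equations}
The functions $x_1$ and $v_i$ are local coordinates on $B$ at $\beta(u_0)$. In these coordinates the Jacobian of the functions $y_i-j(x_i)$, for $i\in A_1$, with respect to $(v_i)_{i\in A_1}$ is triangular. Its diagonal entries are $1$ or $-j'(x_i)$, and they are non-zero because $y_i\notin\{0,1728\}$ at $u_0$. So these functions cut out $\beta(U)$ transversally near $\beta(u_0)$. The functions $y_i-j(x_i)$ for $i\in A'$ have independent differentials on $V_0$ at $q_0$.

Thus, near $q_0$, the equations with indices in $A_1\cup A'$ cut out transversally a submanifold $P\subseteq V$ on which $(t,c)$ are coordinates. Write $y_1=Y(t,c)$ on $P$.

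Choose $w_0\in\HH$ with $j(w_0)=Y(u_0)$, so that $j'(w_0)\neq0$. For $i\in A_0$ choose $h_i\in\PGL_2(\R)$ with $j(h_iw_0)=c_i^0$. The function
\[
\psi(w):=j(w)-Y\bigl(r,(j(h_iw))_{i\in A_0}\bigr)
\]
vanishes at $w_0$. If we precompose all the $h_i$ with the rotation through $\theta$ about $w_0$, then $\psi'(w_0)$ becomes $j'(w_0)-\kappa\exp(\sqrt{-1}\,\theta)$ for a constant $\kappa$. So we may assume that the zero is simple.

By freeness, $t$ and the $F_i$ are non-constant and lie in distinct $G$-orbits. Take $\zeta_s$ from Fact~\ref{fact:approx}. As $j$ is invariant under $\PGL_2(\Z)$, the functions
\[
\psi_s(w):=j(w)-Y\bigl(\zeta_sw,(j(F_i(\zeta_sw)))_{i\in A_0}\bigr)
\]
are defined on a fixed disc around $w_0$ for large $s$, and converge uniformly to $\psi$ there. By Hurwitz's theorem they have simple zeros $w_s\to w_0$.

Let $q_s\in P$ be the point with coordinates $t_s:=\zeta_sw_s$ and $c_i:=j(F_i(t_s))$. It is a solution. It is simple, because the equations $c_i=j(F_i(t))$ cut out a curve in $P$ transversally, and on this curve $y_1-j(x_1)=-\psi_s(\zeta_s^{-1}t)$. Finally, $q_s\to q_0$ and $t_s\notin\R$, so
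\[
R(q_s)=(\im t_s)^\nu\,(R_0(q_0)+o(1))\neq0
\]
for large $s$.
\end{proof}

\section{The non-generic solutions are thin}\label{sec:thin}

In this section we assume MSC. Let $V$ be free, broad, of dimension $n$ and defined over $K$. Take $k$ and $\Lambda$ from Lemma~\ref{lem:hull}. Suppose that the solutions which are not generic over $K$ do not form a thin set. We will show that some core of $V$ has a M\"obius factor.

List the polynomials over $k$ which do not vanish identically on $V\times\ov V$. For each $s$, choose a non-generic solution $p_s$ such that the first $s$ of them are non-zero at $(p_s,\ov{p_s})$. Fix a non-principal ultrafilter, denote ultrapowers by a star, and let $p=(z,y)\in V(\st\C)$ be the class of the sequence $(p_s)$. Then
\begin{equation}\label{eq:generic}
(p,\ov p)\text{ is generic in }V\times\ov V\text{ over }k.
\end{equation}
In particular, $p$ is generic in $V$, and $p$ and $\ov p$ are independent over $k$.

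For a tuple $u=(u_s)$ from $\st\C$, let $\td^*(u)$ be the value of $\td(u_s/k)$ for almost all $s$. This can be smaller than the ordinary transcendence degree $\td(u/\st k)$, since the degrees of the relations satisfied by $u_s$ may be unbounded. A polynomial relation over $\st k$ gives one over $k$ for almost all $s$, so
\begin{equation}\label{eq:td}
\td^*(u,v)\leq\td^*(v)+\td(u/\st k(v)).
\end{equation}

Let $I$ be the set of $i$ with $z_i\in\st\Lambda$. Divide the other indices into \emph{classes} according to the $\st G$-orbit of $z_i$, and let $d$ be the number of classes. By \eqref{eq:strong} and the choice of the $p_s$,
\begin{equation}\label{eq:d}
d\leq\td^*(p)<n.
\end{equation}
Note also that if the graph of $g\in\st G$ is defined over $k$, then $g\in G$, because $\C\cap\st\Q=\Q$.

\begin{proposition}\label{prop:reduction}
The set $J:=\{i:y_i\in\st k\}$ is tight.
\end{proposition}

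\begin{proof}
The set $J$ is the union of $I$ and some of the classes. Let $J'$ be its complement and $m:=|J'|$. Let $d'$ be the number of classes in $J'$, and put $d'':=d-d'$.

\begin{claim}\label{claim:typical}
We have $\td^*(y)\leq\td(y/\st k)+d'-m$.
\end{claim}

We may ignore the coordinates in $J$ and assume that $m>0$. The variety $\Loc(y_{J'}/\st k)$ is the ultraproduct of irreducible varieties $W_s$ over $k$, of the same dimension, belonging to one parametric family. Let $Y_s$ be the locus over $k$ of the $y_{J'}$-coordinates of $p_s$. For almost all $s$, the variety $Y_s$ has no constant coordinate, and is contained both in $W_s$ and in a special subvariety of dimension $d'$. If the claim failed, Fact~\ref{fact:WZP} would give a single modular relation holding on almost all the $Y_s$. It would hold at $p$, and hence on $V$. This contradicts freeness and proves the claim.

Combining \eqref{eq:d}, \eqref{eq:td} and Claim~\ref{claim:typical}, we get
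\[
d'+d''\leq\td^*(y)+\td(z/\st k(y))\leq\td(p/\st k)+d'-m.
\]
So $\td(p/\st k)\geq m+d''$. On the other hand, $y_J$ and $z_I$ lie in $\st k$, and each class in $J$ contributes at most $1$ to $\td(p_J/\st k)$. Therefore
\[
\td(p/\st k)\leq\td(p_J/\st k)+\td(p/k(p_J))\leq d''+n-\dim V_J.
\]
Thus $\dim V_J\leq n-m=|J|$, so $J$ is tight or empty.

Suppose that $J$ is empty. Then $\td(p/\st k)\geq n$, so $p$ is generic in $V$ over $\st k$. Since $I=\emptyset$ and $d<n$, we have $z_i=gz_l$ for some $i\neq l$ and $g\in\st G$. This relation then holds on $V$, so the graph of $g$ is defined over $k$. Hence $g\in G$, contrary to freeness.
\end{proof}

Choose a minimal tight subset $J_0\subseteq J$, and replace $V$ and $p$ by $V_{J_0}$ and $p_{J_0}$. We form $I$ and the classes anew. Now $V$ is its own core and all the coordinates of $y$ lie in $\st k$. Both \eqref{eq:generic} and the inequality $d\leq\td^*(p)$ still hold.

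\begin{proposition}\label{prop:split}
In this situation there is at least one class, and for every class $C$ the core $V$ has a M\"obius factor in the coordinates $x_C$.
\end{proposition}

\begin{proof}
Suppose that there is no class, so that $z\in\st\Lambda^n$. The solutions with $x$-coordinates in $\Lambda$ are $k$-points, so their Zariski closure is defined over $k$. This closure contains $p$, so it is $V$. As $\dim V=n$, this contradicts Proposition~\ref{prop:ML}.

Let $C$ be a class, and let $C'$ be its complement. Fix $l\in C$ and write $z_i=g_iz_l$ for $i\in C$, with $g_i\in\st G$. Let $M$ be the M\"obius curve parametrised by $(g_it)_{i\in C}$. It is defined over $\st\Q$, so $\ov M=M$.

Since $y$ and $z_I$ lie in $\st k$, the inequality $d\leq\td^*(p)$ shows that representatives of the $d$ classes are algebraically independent over $\st k$. Thus $z_C$ is generic in $M$ over $\st k(z_{C'})$. Put
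\[
L:=k(y,z_{C'})^{\alg},\qquad S:=\Loc(z_C/L).
\]
As $L\subseteq\st k(z_{C'})^{\alg}$, we have $M\subseteq S$.

\begin{claim}\label{claim:real}
The variety $S$ is defined over $k$.
\end{claim}

Conjugating the inclusion $M\subseteq S$ gives $M\subseteq\ov S$. So $z_C\in\ov S$, and this variety is defined over $\ov L\subseteq k(\ov p)^{\alg}$. By \eqref{eq:generic}, $z_C$ remains generic in $S$ over $L(\ov p)$. Hence $S\subseteq\ov S$, and the two are equal as they are irreducible of the same dimension. The smallest field of definition of $S$ therefore lies in
\[
L\cap\ov L\subseteq k(p)^{\alg}\cap k(\ov p)^{\alg}=k.
\]
This proves the claim.

By Claim~\ref{claim:real}, $z_C$ is independent of $(y,z_{C'})$ over $k$. So $V=S\times V''$, where $V'':=\Loc(y,z_{C'}/k)$.

If $\dim S=|C|$, then $\dim V_{C'}\leq\dim V''=|C'|$. Since $V$ is a core, this forces $C'=\emptyset$. Then $V''$ is a point, contrary to freeness. So $\dim S<|C|$, and in particular $|C|\geq2$. If $\dim S=1$, then $M=S$ is defined over $k$, so all the $g_i$ lie in $G$, again contrary to freeness. Thus $2\leq\dim S<|C|$.

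Finally, the union of the real M\"obius curves contained in $S$ is a semialgebraic set defined over the real closed field $k\cap\R$. Its ultrapower contains $z_C$. If it had empty interior in $S$, it would lie in the zero set of a polynomial over $k$, in the coordinates and their conjugates, which is not identically zero on $S$. This is impossible, since $(z_C,\ov{z_C})$ is generic in $S\times\ov S$ over $k$.
\end{proof}

Propositions~\ref{prop:reduction} and~\ref{prop:split} prove Theorem~\ref{thm:thin}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\dim V=n$, the result follows from Theorems~\ref{thm:dense} and~\ref{thm:thin}. Suppose that $D:=\dim V>n$. We reduce to the first case by taking generic hyperplane sections.

Let $p\in V(\C)$ be generic over $K$. Choose $a\in\C^{2n}$ algebraically independent over $K(p)$, and let $a_0:=a\cdot p$. Let $q$ be a subtuple of $p$. If $a_0$ is algebraic over $K(q,a)$, then differentiating with respect to the coordinates of $a$ shows that $p$ is algebraic over $K(q,a)$, and hence over $K(q)$. Thus $a_0$ is transcendental over $K(q,a)$ exactly when $\td(q/K)<D$. This includes the empty tuple, so
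\[
\td(q/K(a,a_0))=\min\{\td(q/K),D-1\}.
\]
Repeating this $D-n$ times gives a finitely generated field $K'\supseteq K$ such that, for every subtuple $q$,
\begin{equation}\label{eq:cut}
\td(q/K')=\min\{\td(q/K),n\}.
\end{equation}
After a finite extension, $V':=\Loc(p/K'^{\alg})$ is defined over $K'$. It has dimension $n$, and it is free and broad by \eqref{eq:cut} and the freeness of $V$. A point which is generic in $V'$ over $K'$ is generic in $V$ over $K$.

It remains to check that no core $V'_J$ has a M\"obius factor. If $|J|<n$, then \eqref{eq:cut} shows that $V'_J=V_J$ is a core of $V$. If $|J|=n$, a M\"obius factor would divide $p$ into two non-empty subtuples whose transcendence degrees over $K'$ are positive and add up to $n$. By \eqref{eq:cut} they would have the same transcendence degrees over $K$, giving $D\leq n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
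Conditions (1) and (2) pass from $V$ to its cores. If a core has a M\"obius factor $S$, then (1) fails for it because $\dim S<|C|$. Its fibres over the $y$-coordinates have dimension at least $\dim S\geq2$, so (2) fails as well. Case (3) holds because a M\"obius factor needs $|C|\geq3$.
\end{proof}

\section{Discussion of the remaining varieties}\label{sec:discussion}

\subsection{M\"obius factors and unlikely intersections}

Let $S$ be the plane $x_1+x_2+x_3=0$, and let $W\subseteq\C^3$ be an irreducible curve with no constant coordinate and no modular relation. Then $S\times W$ is free and broad. The lines
\[
t\mapsto(t,\ at+b,\ -(1+a)t-b),\qquad a\in\R\setminus\{0,-1\},\quad b\in\R,
\]
cover $S\cap\HH^3$. A solution for which $a$ and $b$ are rational is not generic, and it gives a point of $W$ whose three coordinates are pairwise modularly related. Zilber--Pink predicts that $W$ has only finitely many such points. The points of $S$ with rational $a,b$ are Euclidean dense, so Theorem~\ref{thm:dense} gives no way to avoid them.

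The known cases of Zilber--Pink leave only a small family open when $n=3$.

\begin{corollary}
Assume MSC, and let $V\subseteq\C^3\times\C^3$ be free and broad. Then Strong Modular Existential Closedness holds for $V$, except possibly when $V=S\times W$, where $S$ is a M\"obius factor and $W$ is a curve defined over $\Q^{\alg}$ on which the three coordinate functions have the same degree.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} we may assume that some core has a M\"obius factor. Then $V$ is that core, and $V=S\times W$ with $S$ a surface and $W$ a curve. Suppose that the non-generic solutions are not thin. By Proposition~\ref{prop:split}, the point $p$ of Section~\ref{sec:thin} has a class of size $3$. So $W$ contains infinitely many points whose coordinates are pairwise modularly related.

A curve in $\C^3$ with no constant coordinate and no modular relation has only finitely many such points if it is not defined over $\Q^{\alg}$, by \cite{Pi17}. The same holds if it is defined over $\Q^{\alg}$ and its coordinate degrees are not all equal, by \cite{HP}. In these cases the non-generic solutions are therefore thin, and Theorem~\ref{thm:dense} gives a generic one.
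\end{proof}

\subsection{The Schanuel hypothesis}

We used MSC only in Lemma~\ref{lem:hull}, to know that the predimension is bounded below. So all our results hold under a weaker hypothesis: that there is a constant $c$, independent of $n$, with $\td(z,j(z)/\Q)\geq\dim_G(z/\Sigma)-c$ for all $z\in\HH^n$.

\end{document}
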